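\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\subjclass[2020]{Primary 03C10, 12H10, 03B25, 11G25. Secondary 03C80, 14F20, 14F30.}
\keywords{difference variety, Galois stratification, counting quantifier, Frobenius automorphism, ACFA}
\title{Galois stratification and counting modulo $n$ in fields with Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Pj}{\mathbb{P}}
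\newcommand{\Witt}{\mathbb{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\et}{\text{\rm\'et}}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{abstract}
The size modulo $n$ of a finite definable set in $(\bar\F_p,x\mapsto x^q)$ is a definable function of its parameters, uniformly for large $q$. The theory of these difference fields with modular counting quantifiers is decidable, and so is that of finite fields.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
For a power $q$ of a prime $p$, let $K_q$ be the field $\bar\F_p$ with the automorphism $\varphi_q(x)=x^q$. Hrushovski \cite{udi} proved that the limit theory of the $K_q$ is ACFA. This extends the work of Ax \cite{ax} on finite fields, which appear here as fixed fields. The approximate size of a finite definable set is also understood. Its leading term depends definably on the parameters, by \cite{cdm} for finite fields and by \cite{rt} for the $K_q$. Such estimates say nothing about, for example, the parity of the set.

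For finite fields, Johnson \cite{johnson} showed that the size modulo $n$ is definable as well. Two problems remain after his work. The first is whether the theory of finite fields stays decidable when one adds the quantifiers `the number of $x$ such that \dots\ is congruent to $r$ modulo $n$'. Johnson obtains this conditionally on a computability conjecture \cite[Conjecture~5.2 and \S6.5]{johnson}. The second is whether either result holds for the difference fields $K_q$. His argument rests on fibring definable sets by curves, and a difference variety need not fibre into pieces of order one. To our knowledge both problems have been open.

We solve both. Theorem~\ref{main} states that
\begin{quote}
the size modulo $n$ of a definable set in $K_q$ is given by first-order conditions on its parameters, which are the same for all large $q$.
\end{quote}
The modulus is allowed to be divisible by the characteristic. As a result, every model of ACFA carries a definable $\hat\Z$-valued Euler characteristic on its finite-dimensional sets (Corollary~\ref{euler}). The conditions can be computed (Theorem~\ref{effmain}), and we conclude in Corollary~\ref{decidable} that
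\begin{quote}
the theory of the fields $K_q$ with modular counting quantifiers is decidable, and so is the theory of finite fields with these quantifiers.
\end{quote}
Johnson's conjecture is neither used nor proved.

\subsection{Direct Galois covers}
The guiding idea comes from Toma\v si\'c's direct twisted Galois stratification \cite{tom}. There a difference scheme is replaced by a correspondence $S_0\leftarrow S_1\to S_0$ of ordinary schemes, and a formula by a condition on the way the difference operator lifts to a finite Galois cover of that correspondence. Only classical algebraic geometry is involved, which makes the method effective.

In \cite{tom} the covers come from Stein factorisations and Galois closures, and they detect whether a fibre is empty. We use covers that trivialise the cohomology of certain smooth projective families over $S_0$, and we show that the lift of the operator to such a cover determines the size of a fibre modulo $n$. We never have to compute the maps on cohomology which explain this. Once the cover is known, one sample point for each lift gives the answer.

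\subsection{Trace formulae}
The correspondences that occur have non-proper projections, so Fujiwara's trace formula \cite{fujiwara} does not apply to them. Varshavsky \cite{var} got round this by making the boundary of a compactification locally invariant, and then using de Jong's alterations and a blow-up due to Pink \cite{pink}. Shuddhodan \cite{shud} used that method to prove rationality of the generating series of a fixed correspondence, and Shuddhodan and Varshavsky \cite{sv} used it in families to reprove Hrushovski's estimate.

Section~\ref{s:int} is a self-contained variant of their method, and the idea of writing the count in terms of intersection numbers on boundary strata belongs to these authors. Our version uses a valuative argument and an affine modification, and it yields a finite certificate that an algorithm can check. For congruences at the characteristic we use the classical principle that they are governed by the unit-root part of cohomology. The moving lemma of Friedlander and Lawson lets us apply it in families.

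\subsection{Organisation of the paper}
Section~\ref{s:std} reduces quantifier-free sets to systems of a standard form. Section~\ref{s:int} counts the solutions of such a system by intersection numbers. In Section~\ref{s:gal} we let the system vary and construct the Galois cover that controls the count. Counting quantifiers are eliminated in Section~\ref{s:elim}, and Section~\ref{s:eff} turns the elimination into an algorithm.

\section{Standard systems of difference equations}\label{s:std}

\subsection{Fields with Frobenius}

\begin{notation}
Formulae are first-order formulae in the language of rings with a symbol $\sigma$ for an endomorphism. A \emph{limit field} is a non-principal ultraproduct of the $K_q$. For a set $Y$, we let $\#_nY$ be the class of $|Y|$ in $\Z/n$ if $Y$ is finite, and $\infty$ otherwise.

If $V$ is a variety over a difference field $(K,\sigma)$, then $V^\sigma$ is obtained by applying $\sigma$ to its coefficients. Over $K_q$, we write $F:V\to V^\sigma$ for the relative Frobenius morphism, which raises coordinates to the power $q$.
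\end{notation}

\begin{fact}[{\cite{udi}, \cite[\S6]{tom}}]\label{frob}
The theory {\rm ACFA} is decidable. It proves a sentence if and only if that sentence holds in all but finitely many $K_q$, and in that case the exceptional $q$ can be computed.
\end{fact}

\begin{fact}[{\cite[1.6]{ch}}]\label{qe}
Every formula $\theta(v)$ is equivalent modulo {\rm ACFA} to a formula $\exists y\,\eta(v,y)$, where $\eta$ is quantifier-free and, for some integer $B$, {\rm ACFA} proves that each $v$ has at most $B$ witnesses $y$.
\end{fact}

\subsection{Decomposition into standard systems}

\begin{definition}
Let $x$ and $y$ be $d$-tuples of variables, $d\geq1$. A \emph{system} over a ring $A$ is a tuple $g=(g_1,\dots,g_c)$ from $A[x,y]$. It is \emph{underdetermined} if $c<d$. It is \emph{standard} if $c=d$ and $\det(\partial g_i/\partial x_j)$ is invertible on the scheme $C_g=\{g=0\}$. Over a difference field $(K,\sigma)$, we put
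$$\Sol(g,\sigma)=\{a\in K^d: g(a,\sigma a)=0\}.$$
\end{definition}

\begin{remark}\label{etale}
In $K_q$, the solution set of an underdetermined system is empty or infinite, by Krull's theorem. If $g$ is standard, the second projection $C_g\to\Af^d$ is \'etale. Moreover, over $K_q$ the scheme $\{g(x,x^q)=0\}$ is finite and reduced, by the Jacobian criterion.
\end{remark}

The next statement refines the direct decomposition of \cite[\S2]{tom}.

\begin{proposition}\label{decomp}
Let $\sigma$ be an automorphism of an algebraically closed field $K$. Every set defined by a quantifier-free formula with parameters in $K$ is a finite disjoint union of sets, each in definable bijection with
\begin{enumerate}
\item $\Sol(g,\sigma)$ for an underdetermined $g$, or
\item $\Sol(g,\tau)$ for a standard $g$, where $\tau=\sigma$ in characteristic zero, and $\tau=\sigma\varphi_p^{-m}$ for some $m\geq 0$ in characteristic $p$.
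\end{enumerate}
\end{proposition}

\begin{proof}
Replacing $x$ by $(x,\sigma x,\dots,\sigma^hx)$ for a suitable $h$, we write the set as
$$\Sigma^\sharp=\{a\in K^d:(a,\sigma a)\in\Sigma\}$$
with $\Sigma\subseteq\Af^d\times\Af^d$ constructible. By induction on $\dim\Sigma$, we may take $\Sigma$ irreducible and locally closed, and it suffices to treat a dense open subset of it. Let $V$ and $V'$ be the closures of its two projections. If $V'\neq V^\sigma$, then $\Sigma\cap((V')^{\sigma^{-1}}\times V^\sigma)$ is a proper closed subset of $\Sigma$ with the same solutions. So assume $V'=V^\sigma$, and put $v=\dim V$ and $c=2v-\dim\Sigma\leq v$.

The generic point of $\Sigma$ is smooth, and it lies over smooth points of $V$ and $V^\sigma$. Hence there are $f_1,\dots,f_{d-v}\in K[x]$ and $h_1,\dots,h_c,w\in K[x,y]$, with $w$ not identically zero on $\Sigma$, such that on $\{w\neq0\}$ the $f_i$ generate the ideal of $V\times\Af^d$ and the $h_i$ generate the ideal of $\Sigma$ in $V\times V^\sigma$. Since $a\in V$ implies $\sigma a\in V^\sigma$, the set $(\Sigma\cap\{w\neq0\})^\sharp$ is in bijection with the solution set of
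$$g=(f,\ h,\ x_0w-1),$$
where $x_0$ is a new unknown. If $c<v$, this system is underdetermined.

If $c=v$, then $\Sigma\to V^\sigma$ is generically finite. Suppose that it is separable. The kernel of $\partial(f,h)/\partial x$ at a general point of $\Sigma$ consists of the tangent vectors killed by this projection, so it is zero. After multiplying $w$ by the determinant of that matrix, $g$ is standard.

In the inseparable case, let $\Sigma'$ be the image of $\Sigma$ under the homeomorphism $(x,y)\mapsto(x^{p^m},y)$. For large $m$ its function field $K(x^{p^m},y)$ is separable over $K(y)$. The map $a\mapsto a^{p^m}$ identifies $\Sigma^\sharp$ with the solution set of $\Sigma'$ for $\tau=\sigma\varphi_p^{-m}$, and the separable case applies to $\Sigma'$ and $\tau$.
\end{proof}

\section{Solutions and intersection numbers}\label{s:int}

We use Chow groups and refined Gysin maps as in \cite{fulton}.

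\subsection{Separating polynomials}

\begin{lemma}\label{separate}
Let $\sigma$ be an automorphism of a field $K$, and let $C\subseteq\Af^d\times\Af^d$ be closed, with quasi-finite second projection. There is a finite set $\Phi\subseteq K[x]$ with the following property. If $L\supseteq K$ carries a valuation trivial on $K$, and $(a,b)\in C(L)$ satisfies $\max|a_i|\leq1<\max|b_i|$, then
$$|f(a)|<1<|f^\sigma(b)|\quad\text{for some }f\in\Phi.$$
\end{lemma}

\begin{proof}
By the compactness theorem, applied to valued fields, it suffices to find one $f\in K[x]$ for each $L$ and $(a,b)$. Say $\beta=|b_1|=\max|b_i|$. Every element of $A=K[a,b]$ is bounded by a power of $\beta$, so
$$\mathfrak Q=\{z\in A:|z|\leq\beta^{-m}\text{ for all }m\geq0\}$$
is a prime ideal of $A$. Consider the prime ideals
$$\mathfrak p=\{f:|f(a)|<1\},\qquad\mathfrak q=\{f:f^\sigma(b)\in\mathfrak Q\}$$
of $K[x]$. The reduction of $(a,b)$ modulo $\mathfrak Q$ is a point of $C$, so quasi-finiteness gives $\dim K[x]/\mathfrak q=\dim A/\mathfrak Q$.

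Let $f_1,\dots,f_v$ be algebraically independent modulo $\mathfrak p$, with $v=\dim K[x]/\mathfrak p$. A non-zero polynomial over $K$ in the $f_i(a)$ has absolute value $1$. Hence a non-zero polynomial in the $f_i(a)$ and $b_1$ has absolute value $\beta^j\geq1$, where $j$ is its degree in $b_1$. It follows that $\dim A/\mathfrak Q\geq v+1$, and therefore $\mathfrak p\not\subseteq\mathfrak q$.

Choose $f_0\in\mathfrak p$ and $m$ with $|f_0^\sigma(b)|>\beta^{-m}$. Then $f=x_1^mf_0$ is as required.
\end{proof}

\subsection{Frames}\label{ss:frames}

\begin{definition}
A \emph{frame} of dimension $d$ over an integral scheme $S$ consists of:
\begin{enumerate}
\item a non-empty projective $S$-scheme $X$ with finitely many effective Cartier divisors $(D_i)_{i\in I}$, such that each $X_J=\bigcap_{i\in J}D_i$, including $X_\emptyset=X$, is empty or smooth of relative dimension $d-|J|$ with geometrically connected fibres;
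\item a generically finite morphism $\nu:X\to\Pj^d_S$ of degree $\delta\geq1$, such that $U=\nu^{-1}(\Af^d)$ is the complement of $\bigcup D_i$;
\item finitely many morphisms $\lambda_f:X\to\Pj^1_S$, indexed by a set $\Phi$.
\end{enumerate}
From now on, $J$ ranges over the subsets of $I$ with $X_J\neq\emptyset$.
\end{definition}

Let $X$ and $X'$ be two frames over $S$ obtained by base change from a single frame. The basic example is $X'=X^\sigma$ over a difference field. We mark the data of $X'$ with primes, and put
$$\Omega=(X\times_S X')\setminus\bigcup_{f\in\Phi}\lambda_f^{-1}(0)\times_S(\lambda'_f)^{-1}(\infty).$$
Fix $N\geq1$, and let $t_i$ and $t_i'$ be the canonical sections of $\cO(D_i)$ and $\cO(D_i')$. Inside the total space of $\bigoplus_i\cO(-ND_i)\boxtimes\cO(D_i')$ over $\Omega$, with fibre coordinates $u_i$, define
$$W=\{t_i'=u_it_i^N\text{ for all }i\in I\},\qquad E_J=W\cap\{t_i=0\text{ for }i\in J\}.$$
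Write $\iota_J:E_J\to W$ for the inclusion and $\rho_J:E_J\to X_J\times_S X'_J$ for the projection.

Consider a point of $W$ at which exactly the $t_i$ with $i\in J$ vanish. Near it, the equations determine $u_i$ for $i\notin J$, and they determine the local coordinates $t'_i$ for $i\in J$. Thus $W$ and $E_J$ are smooth over $S$, of relative dimensions $2d$ and $2d-|J|$. Moreover,
$$E_J^\circ=E_J\setminus\bigcup_{i\notin J}\{t_i=0\}$$
is a vector bundle of rank $|J|$ over an open subset of $X_J\times_S X_J'$. In particular, $E_\emptyset^\circ=\Omega\cap(U\times_S X')$ is open in $W$.

\begin{definition}
Let $g$ be a standard system over $S$, and let $P$ be the zero scheme of
$$g\circ(\nu\times\nu'):\Omega\cap(U\times_S U')\to\Af^d.$$
We say that $(X,X',N)$ is \emph{adapted} to $g$ if $P$ is closed in $W$. In that case, when $S$ is the spectrum of a field, we write $\xi\in\CH_d(W)$ for the image of the refined class
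$$0^![\Omega\cap(U\times U')]\in\CH_d(P),$$
where $0$ is the inclusion of the origin in $\Af^d$.
\end{definition}

\begin{fact}[{\cite[Theorem~4.1]{dejong}}]\label{alter}
For an integral projective variety $V$ over an algebraically closed field and a proper closed subset $V_0$, there is a generically finite surjection $X\to V$, with $X$ smooth, projective and connected, such that the preimage of $V_0$ is the support of a strict normal crossings divisor.
\end{fact}

\begin{proposition}\label{adapted}
Let $g$ be a standard system over an algebraically closed field $K$ with an automorphism $\sigma$. There are a frame $X$ over $K$ and an integer $N$ such that $(X,X^\sigma,N)$ is adapted to $g$.
\end{proposition}

\begin{proof}
Take $\Phi$ from \ref{separate} for $C_g$. Apply \ref{alter} to the closure in $\Pj^d\times(\Pj^1)^\Phi$ of the graph of $(f)_{f\in\Phi}$, and to its part at infinity in $\Pj^d$. Then blow up the boundary strata in order of increasing dimension, which makes every intersection of boundary components connected or empty. We obtain a frame with $\lambda_f=f\circ\nu$ on $U$.

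Let $\bar P$ be the closure of $P$ in $\Omega$, with its reduced structure. Suppose that a point $z\in\bar P$ lies in $U\times(X'\setminus U')$. Then $z$ is the centre of a valuation, trivial on $K$, of the function field of a component of $P$. The image of the generic point of that component is a point $(a,b)$ of $C_g$ with $\max|a_i|\leq1<\max|b_i|$. By \ref{separate}, we have $\lambda_f(z)=0$ and $\lambda'_f(z)=\infty$ for some $f$. This contradicts $z\in\Omega$.

Hence $P$ is closed in $\Omega\cap(U\times X')$, and on $\bar P$ the section $t=\prod t_i$ vanishes wherever $t'=\prod t_i'$ does. By the Nullstellensatz there is an $N$ such that, locally on $\bar P$, we have $t^{N-1}=vt'$ for a regular function $v$. On the reduced closure of $P$ in $W$ this gives
$$t^{N-1}=v\,t^N\prod_iu_i.$$
There $t$ is not a zero divisor, so it is a unit. The closure therefore lies in $\Omega\cap(U\times X')$, where $P$ is closed.
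\end{proof}

\subsection{Decomposing the class $\xi$}

\begin{definition}
Let $Y$ and $Y'$ be smooth, projective and geometrically connected varieties of the same dimension $v$, and let $Z\in\CH_v(Y\times Y')$. A \emph{splitting} of $Z$ consists of a third such variety $T$, a surjection $h:T\to Y'$, morphisms $\mu_i:T\to Y$ and integers $m_i$, such that
$$(\id\times h)^*Z=\sum_im_i\,(\mu_i,\id)_*[T]\quad\text{in }\CH_v(Y\times T).$$
\end{definition}

\begin{fact}[{\cite{fl}, \cite[Theorem~7.1]{fv}}]\label{moving}
Every class in $\CH_v(Y\times Y')$ is represented by a cycle whose components are finite over $Y'$.
\end{fact}

\begin{proposition}\label{chow}
In the situation of \ref{adapted}, we can write
\begin{equation}\label{eq:xi}
\xi=\sum_J\iota_{J*}\rho_J^*Z_J,\tag{$\dagger$}
\end{equation}
where $Z_J$ is a cycle of dimension $d-|J|$ on $X_J\times X_J'$ which is finite over $X_J'$ and has a splitting.
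\end{proposition}

\begin{proof}
Let $W_j$ be the union of the $E_J$ with $|J|=j$. Then $W_j\setminus W_{j+1}$ is the disjoint union of the corresponding $E_J^\circ$. The pull-back from the Chow group of $X_J\times X_J'$ to that of $E^\circ_J$ is surjective \cite[1.8, 3.3]{fulton}. By the localisation sequence, a class coming from $W_j$ therefore differs from some $\sum_{|J|=j}\iota_{J*}\rho_J^*Z_J$ by a class coming from $W_{j+1}$. Starting with $W_0=W$, we obtain \eqref{eq:xi}. By \ref{moving}, we may take $Z_J$ finite over $X'_J$.

Choose a finite normal extension of the function field of $X'_J$ containing the function fields of all components of $Z_J$. Apply \ref{alter} to the normalisation of $X_J'$ in it, obtaining $h:T\to X_J'$. Each embedding of the function field of a component into the extension gives a morphism from $T$ to that component, and hence to $X_J$. The preimage of $Z_J$ in $X_J\times T$ is finite over $T$, and its components of dimension $\dim T$ are the graphs of these morphisms. So $(\id\times h)^*Z_J$ is an integral combination of graphs.
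\end{proof}

\subsection{The counting formula}

\begin{proposition}\label{count}
Let $g$ be a standard system over $K_q$, let $(X,X^\sigma,N)$ be adapted to $g$, and let $q\geq N$. For any classes $Z_J$ satisfying \eqref{eq:xi},
$$\delta\cdot|\Sol(g,\varphi_q)|=\sum_J\deg\,(\id,F)^*Z_J.$$
\end{proposition}

\begin{proof}
Since $\lambda'_f(Fx)=\lambda_f(x)^q$, the graph of $F$ lies in $\Omega$. Since $F^*t_i'=t_i^q$, the formula $u_i=t_i^{q-N}$ lifts it to a regular embedding $\gamma:X\to W$. We compute $\deg\gamma^*\xi$ in two ways.

First, $\gamma^{-1}(E_J)=X_J$ as schemes, and $X_J$ has codimension $|J|$ in $X$. On $X_J$ we have $\rho_J\gamma=(\id,F)$. By \cite[Theorem~6.2]{fulton},
$$\deg\gamma^*\iota_{J*}\rho_J^*Z_J=\deg\,(\id,F)^*Z_J.$$

Second, $\gamma^*\xi$ is the image of a refined class on $\gamma^{-1}(P)\subseteq U$. Gysin maps commute \cite[Theorem~6.4]{fulton}, so this class is $0^![U]$, taken with respect to the composite of $\nu$ and $x\mapsto g(x,x^q)$. As $\nu:U\to\Af^d$ is proper,
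$$\nu_*0^![U]=0^!\nu_*[U]=\delta\cdot0^![\Af^d].$$
By \ref{etale}, $0^![\Af^d]$ is the sum of the points of $\Sol(g,\varphi_q)$, each taken once.
\end{proof}

\section{Counting and direct Galois covers}\label{s:gal}

\subsection{Counting data}

\begin{definition}
A \emph{presentation} $S$ is a pair of dominant morphisms $\pi_1,\pi_2:S_1\to S_0$ of integral affine schemes, both smooth over $\Z$ or both smooth over $\F_p$. Its \emph{points} in a difference field $(K,\sigma)$ are the $s\in S_1(K)$ with $\pi_2(s)=\sigma(\pi_1(s))$. To \emph{localise} $S$ is to replace $S_0$ and $S_1$ by compatible dense affine open subschemes.
\end{definition}

These are almost direct presentations in the terminology of \cite{tom}.

\begin{definition}\label{datum}
A \emph{counting datum} consists of:
\begin{enumerate}
\item a presentation $S$ and a standard system $g$ over $S_1$;
\item a frame $\cX$ over $S_0$ and an integer $N$, such that $(X,X',N)$ is adapted to $g$, where $X=\pi_1^*\cX$ and $X'=\pi_2^*\cX$;
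\item cycles $Z_J$ on the generic fibres of $X_J\times_{S_1}X'_J$, finite over the second factor, which satisfy \eqref{eq:xi} on the generic fibre of $W$;
\item smooth projective $S_1$-schemes $T_J$, $S_1$-morphisms $h_J:T_J\to X'_J$ and $\mu_{Ji}:T_J\to X_J$, and integers $m_{Ji}$, which give a splitting of $Z_J$ on the generic fibre.
\end{enumerate}
We write $\delta_J$ for the degree of $h_J$.
\end{definition}

\begin{proposition}\label{exists}
Every standard system over an algebraically closed field $K$ with an automorphism $\sigma$ has the form $g_s$, for a counting datum and a point $s$ of $S$ in $(K,\sigma)$ which belongs to every localisation of $S$.
\end{proposition}

\begin{proof}
Apply \ref{adapted} and \ref{chow}. The frame descends to a finitely generated subring $A_0$ of $K$, which we may take smooth over the prime ring. Choose a finitely generated subring $A_1$ containing $A_0$ and $\sigma(A_0)$, so large that the system, the cycles, the splittings and the rational equivalences are defined over its fraction field. After inverting an element, $A_1$ is smooth over the prime ring and all the conditions hold over it. Put $S_i=\Spec A_i$, and let $\pi_1$ and $\pi_2$ be induced by the inclusion and by $\sigma$. The point $s$ is the inclusion $A_1\subseteq K$, which lies over the generic point of $S_1$.
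\end{proof}

\begin{lemma}\label{special}
Given a counting datum and a point $s$ of $S$ in $K_q$ with $q\geq N$, there are classes $Z_{J,s}$, split by the fibres at $s$ of the data \ref{datum}(4), such that
$$\delta\cdot|\Sol(g_s,\varphi_q)|=\sum_J\deg\,(\id,F)^*Z_{J,s}.$$
The morphism $h_{J,s}$ has degree $\delta_J$.
\end{lemma}

\begin{proof}
A regular system of parameters of $S_1$ at $s$ gives a chain of discrete valuation rings leading from the generic point to $s$. Composing the specialisation maps of \cite[\S20.3]{fulton}, and extending scalars to $\bar\F_p$, we get maps from the Chow groups of generic fibres to those of fibres at $s$. They commute with proper push-forward, flat pull-back and refined Gysin maps, and they preserve the fundamental classes of flat $S_1$-schemes. They thus preserve the degrees $\delta$ and $\delta_J$, the class $\xi$, the identity \eqref{eq:xi} and the splitting identities. Finally $X'_s=(X_s)^{\varphi_q}$, so \ref{count} applies.
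\end{proof}

\subsection{Traces}

\begin{notation}
Fix a prime $\ell$, possibly equal to $p$. For a smooth projective variety $Y$ over $\bar\F_p$, put
$$H^j(Y)=H^j_{\et}(Y,\Z_\ell)/\text{torsion},\qquad M^j(Y)=H^j_{\rm crys}(Y/\Witt)/\text{torsion},$$
where $\Witt$ is the ring of Witt vectors of $\bar\F_p$. Let $\phi$ be the semilinear endomorphism of $M^j(Y)$ induced by the absolute $p$-Frobenius.
\end{notation}

\begin{fact}[{\cite{berthelot}, \cite{km}, \cite{gm}, \cite[II.5]{illusie}}]\label{crys}
The functor $M^*\otimes\Q$ is a Weil cohomology, with the same Betti numbers as \'etale cohomology at primes other than $p$. The Poincar\'e pairing on $M^*(Y)$ is perfect, and $\langle\phi a,\phi b\rangle=p^{\dim Y}\phi\langle a,b\rangle$. For $\ell=p$, we have $H^j(Y)=M^j(Y)^{\phi=1}$, functorially in $Y$.
\end{fact}

\begin{lemma}\label{trace}
Let $Y$ be smooth, projective and connected over $K_q$, where $q=p^e$, and let $b$ bound its Betti numbers. Let $Z$ be a class on $Y\times Y^\sigma$ with a splitting $(T,h,\mu_i,m_i)$. Then $h^*$ is injective on $H^j(Y^\sigma)$, and there is a unique $\alpha:H^j(Y)\to H^j(Y^\sigma)$ with
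$$h^*\alpha=\deg(h)\sum_im_i\mu_i^*.$$
The formula
$$\deg(h)\cdot\deg\,(\id,F)^*Z=\sum_j(-1)^j\Tr(F^*\alpha\mid H^j(Y))$$
holds exactly if $\ell\neq p$, and modulo $p^{\lfloor e/b\rfloor}$ if $\ell=p$.
\end{lemma}

\begin{proof}
In any Weil cohomology, $Z$ induces a map $Z_*$ from the cohomology of $Y$ to that of $Y^\sigma$. By the Lefschetz formula, $\deg(\id,F)^*Z$ is the alternating trace of $F^*Z_*$. The splitting gives $h^*Z_*=\sum m_i\mu_i^*$, and $h_*h^*=\deg(h)$. Hence $h^*$ is injective and
$$\alpha:=\deg(h)Z_*=h_*\sum_i m_i\mu_i^*.$$
By Poincar\'e duality, $h_*$ preserves the lattices $H^j$ for $\ell\neq p$, and also the lattices $M^j$. This settles the case $\ell\neq p$.

Let $\ell=p$, and consider $\alpha$ on $M^j$. The map $h_*$ is adjoint to $h^*$ and $\dim T=\dim Y$, so $h_*$ commutes with $\phi$. Hence so does $\alpha$, and it restricts to the required map on $H^j$. Over $\bar\F_p$ we have the Fitting decomposition
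$$M^j(Y)=(\Witt\otimes_{\Z_p}H^j(Y))\oplus M^j_+(Y),$$
with $\phi$ topologically nilpotent on the second summand. Both $\alpha$ and $F^*$ respect it. The space $M^j_+/p$ has dimension at most $b$, so $\phi^bM^j_+\subseteq pM^j_+$.

The projection $\omega:Y^\sigma\to Y$ is an isomorphism of schemes, and $\omega F$ is the absolute $q$-Frobenius. Therefore
$$F^*M^j_+(Y^\sigma)=F^*\omega^*M_+^j(Y)=\phi^eM_+^j(Y)\subseteq p^{\lfloor e/b\rfloor}M^j_+(Y).$$
So the second summand contributes nothing to the trace modulo $p^{\lfloor e/b\rfloor}$.
\end{proof}

\subsection{Local substitutions}

Given a presentation $S$ and a finite \'etale Galois cover $\tilde S_0\to S_0$, put
$$\tilde S_1=\tilde S_0\times_{S_0,\pi_1}S_1\times_{\pi_2,S_0}\tilde S_0.$$
This is the fibre product used to construct direct Galois closures in \cite[\S3]{tom}. If $s$ is a point of $S$ in an algebraically closed difference field and $z$ lies above $\pi_1(s)$, then $(z,s,\sigma z)$ is a point of $\tilde S_1$. The connected component containing it, taken up to the choice of $z$, encodes the local substitution of \cite{tom} at $s$.

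\begin{theorem}\label{cover}
Let a counting datum and a prime power $\ell^k$ be given. After localising $S$, there are a finite \'etale Galois cover $\tilde S_0\to S_0$ and an integer $N'$ with the following property. For each connected component $\Gamma$ of $\tilde S_1$, the residue
$$\#_{\ell^k}\Sol(g_s,\varphi_q)$$
takes the same value for all $q\geq N'$ and all points $(z,s,\varphi_qz)\in\Gamma(K_q)$.
\end{theorem}

\begin{proof}
Let $f$ range over the structure morphisms $\cX_J\to S_0$ and $T_J\to S_1$. Localise so that all $R^jf_*\F_\ell$ are lisse, and so that $\ell$ is invertible unless $S$ is over $\F_\ell$. By d\'evissage, all $R^jf_*\Z/\ell^i$ are then lisse. By proper base change we obtain lisse $\Z_\ell$-sheaves $\cH^j(\cX_J)$ and $\cH^j(T_J)$ whose stalks are the groups $H^j$ of the fibres.

Put $\Delta=\delta\prod_J\delta_J$ and $k'=k+v_\ell(\Delta)$. Choose $\tilde S_0$ so that the sheaves $R^jf_*\Z/\ell^{k'}$ of all the $\cX_J$ become constant on it. Their subquotients $\cH^j(\cX_J)/\ell^{k'}$ become constant too, and we fix bases of these over $\tilde S_0$. Let $N'=N$, unless $S$ is over $\F_\ell$. In that case let $N'=\max(N,\ell^{bk'})$, where $b$ bounds the Betti numbers of the fibres of the $\cX_J$.

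We may assume that $S$ has a point in some $K_q$ with $q\geq N'$. On the connected scheme $S_1$ we have morphisms of lisse sheaves
$$\pi_1^*\cH^j(\cX_J)\xrightarrow{\ \delta_J\sum_im_{Ji}\mu_{Ji}^*\ }\cH^j(T_J)\xleftarrow{\ h_J^*\ }\pi_2^*\cH^j(\cX_J).$$
By \ref{special} and \ref{trace}, at that point the second map is injective and its image contains the image of the first. The same then holds everywhere. So the first map is $h_J^*\alpha_J$ for a unique morphism of lisse sheaves $\alpha_J$. At each point of $S$ in a field $K_q$ with $q\geq N'$, the stalk of $\alpha_J$ is the map $\alpha$ of \ref{trace}, by uniqueness.

Over $\tilde S_1$, the source and target of $\alpha_J$ modulo $\ell^{k'}$ inherit bases from the two projections to $\tilde S_0$. The matrix of $\alpha_J$ in these bases is constant on $\Gamma$. Call it $A^j_{J,\Gamma}$.

Now let $(z,s,\varphi_qz)\in\Gamma(K_q)$ with $q\geq N'$, and let $Y$ be the fibre of $\cX_J$ at $z$. The fibre at $\varphi_qz$ is $Y^\sigma$, and the basis at $\varphi_qz$ is the pull-back of the basis at $z$ along $\omega:Y^\sigma\to Y$. The absolute Frobenius $\omega F$ acts trivially on \'etale cohomology with constant coefficients. Hence $F^*$ takes the basis at $\varphi_qz$ to the basis at $z$, and $F^*\alpha$ has matrix $A^j_{J,\Gamma}$ modulo $\ell^{k'}$. By \ref{special} and \ref{trace},
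$$\Delta\cdot|\Sol(g_s,\varphi_q)|\equiv\sum_J\frac{\Delta}{\delta\,\delta_J}\sum_j(-1)^j\Tr A^j_{J,\Gamma}\pmod{\ell^{k'}}.$$
The right-hand side depends only on $\Gamma$, and it determines $|\Sol(g_s,\varphi_q)|$ modulo $\ell^k$.
\end{proof}

\section{Elimination of counting quantifiers}\label{s:elim}

\subsection{Definability of the count}

\begin{definition}
A \emph{rule modulo $n$} for a formula $\theta(x;c)$ is a triple $(\psi(c),r,N)$, where $\psi$ is a formula and $r\in\Z/n\cup\{\infty\}$, such that for all $q\geq N$ and all tuples $c$ in $K_q$,
$$K_q\models\psi(c)\quad\Longrightarrow\quad\#_n\theta(K_q;c)=r.$$
The rule \emph{covers} the tuples that satisfy $\psi$.
\end{definition}

\begin{lemma}\label{stdrule}
Let $\theta(x;c)$ say that $x$ solves the system, of a fixed shape, with coefficients $c$. If a tuple $c$ in a limit field gives a standard system, then $c$ is covered by a rule modulo $n$ for $\theta$.
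\end{lemma}

\begin{proof}
By the Chinese remainder theorem we may assume $n=\ell^k$. Take a counting datum and a point $s$ from \ref{exists}, and apply \ref{cover}. Choose $z$ above $\pi_1(s)$, and let $\Gamma$ be the component containing $(z,s,\sigma z)$. Since $\Gamma$ is affine of finite type over $\Z$, there is a formula $\psi(c)$ which says that $c$ is the coefficient tuple of $g_s$ for some point $(z,s,\sigma z)$ of $\Gamma$. It holds of the given tuple. By \L o\'s's theorem, $\Gamma$ has a point of this form in some $K_q$ with $q\geq N'$. If $r$ is the count modulo $n$ at that point, then $(\psi,r,N')$ is a rule, by \ref{cover}.
\end{proof}

\begin{theorem}\label{main}
For every formula $\theta(x;c)$ and every $n\geq1$, there are an integer $N$ and formulae $\theta_{n,r}(c)$, for $r\in\Z/n\cup\{\infty\}$, such that for all prime powers $q\geq N$ and all tuples $c$ in $K_q$,
$$\#_n\theta(K_q;c)=r\quad\Longleftrightarrow\quad K_q\models\theta_{n,r}(c).$$
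\end{theorem}

\begin{proof}
Suppose first that $\theta$ is quantifier-free. We claim that every tuple $c$ in a limit field $(K,\sigma)$ is covered by a rule modulo $n$ for $\theta$. Decompose $\theta(K;c)$ by \ref{decomp}, and discard the empty pieces.

If an underdetermined piece remains, let $\psi(c)$ say that, for some values of its parameters, the formula at hand defines an injection into $\theta(\,\cdot\,;c)$ from the non-empty solution set of an underdetermined system of the shape at hand. By \ref{etale}, this gives a rule with value $\infty$.

Otherwise all pieces have the form $\Sol(g_i,\tau_i)$ with $g_i$ standard. If $\tau_i=\sigma\varphi_p^{-m}$, then $(K,\tau_i)$ is an ultraproduct of the fields $K_{q/p^m}$, so it is again a limit field. By \ref{stdrule}, the coefficients of $g_i$ are covered in $(K,\tau_i)$ by a rule $(\psi_i,r_i,N_i)$. Let $\psi(c)$ say that there are parameters for which
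\begin{enumerate}
\item the formulae at hand define bijections from the sets $\Sol(g_i,\tau_i)$ onto the parts of a partition of $\theta(\,\cdot\,;c)$, and
\item the coefficients of each $g_i$ satisfy $\psi_i$, read with $\tau_i$ in place of $\sigma$.
\end{enumerate}
If some $\tau_i$ differs from $\sigma$, we add the condition $p=0$ and multiply the corresponding $N_i$ by $p^m$. Then $(\psi,\sum r_i,\max N_i)$ is a rule covering $c$. This proves the claim.

List the formulae of the rules so constructed as $\psi^{(1)},\psi^{(2)},\dots$. For some $j$, the sentence
\begin{equation}\label{eq:cov}
\forall c\ \bigl(\psi^{(1)}(c)\lor\dots\lor\psi^{(j)}(c)\bigr)\tag{$\ddagger$}
\end{equation}
holds in all but finitely many $K_q$. Otherwise we could choose counterexamples $c_j$ in $K_{q_j}$ with $q_1<q_2<\cdots$, and their ultraproduct would contradict the claim. We take for $\theta_{n,r}$ the disjunction of those among the first $j$ formulae whose rule has value $r$.

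For general $\theta$, take $\eta(x,c,y)$ and $B$ from \ref{qe}. For $1\leq j\leq B$, let $Y_j(c)$ be the quantifier-free set of tuples $(x,y_1,\dots,y_j)$ in which the $y_i$ are distinct and satisfy $\eta(x,c,y_i)$. By \ref{frob}, for large $q$ the set $\theta(K_q;c)$ is finite exactly when $Y_1(c)$ is, and then inclusion-exclusion gives
$$B!\cdot|\theta(K_q;c)|=\sum_{j=1}^B(-1)^{j-1}\frac{B!}{j!}\,|Y_j(c)|.$$
It remains to apply the quantifier-free case to the $Y_j$, with modulus $n\cdot B!$.
\end{proof}

\begin{definition}
\emph{Counting formulae} are built like first-order formulae, with the further quantifiers $\exists^{\,r\bmod n}x$. The formula $\exists^{\,r\bmod n}x\,\theta$ says that the set defined by $\theta$ is finite, of size congruent to $r$ modulo $n$.
\end{definition}

\begin{corollary}\label{elim}
Every counting formula is equivalent to a single first-order formula in all but finitely many $K_q$.
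\end{corollary}

\begin{proof}
Apply \ref{main} to an innermost counting quantifier, and repeat.
\end{proof}

\subsection{Euler characteristics}

Call a definable set $\theta(K;c)$ in a model $K$ of ACFA \emph{small} if $K\models\lnot\theta_{1,\infty}(c)$. These are the finite-dimensional sets whose measure is studied in \cite{rt}.

\begin{corollary}\label{euler}
In every model of {\rm ACFA}, there is a map $\chi$ from small definable sets to $\hat\Z$ such that:
\begin{enumerate}
\item $\chi$ is additive, invariant under definable bijections, and equal to $1$ on points;
\item if all fibres of a definable map $Y\to Y'$ of small sets have the same value $a$, then $\chi(Y)=a\,\chi(Y')$;
\item in a family defined without parameters, $\chi$ modulo $n$ is definable without parameters.
\end{enumerate}
\end{corollary}

\begin{proof}
Declare that $\chi(\theta(K;c))\equiv r\pmod n$ when $K\models\theta_{n,r}(c)$. Independence of the choice of $\theta$ and $c$, compatibility for different $n$, and properties (1) and (2) modulo $n$ are expressed by sentences that hold in all but finitely many $K_q$. By \ref{frob}, they follow from ACFA.
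\end{proof}

\section{Effective elimination}\label{s:eff}

\subsection{Computing the covers}

Schemes and morphisms are now given by equations over $\Z$ or over a finitely generated field. We use the classical algorithms for components and their multiplicities, images, closures, degrees, normalisation, smooth loci, free resolutions and coherent cohomology; see \cite{seidenberg}, \cite{fj}, \cite{vasc} and \cite{mo}. We also allow unbounded searches. Unlike \cite{tom}, we therefore make no claim of primitive recursiveness.

\begin{fact}[{\cite{mo}; in characteristic zero also \cite[\S7]{ptvl}}]\label{mofact}
Given a smooth projective variety $Y$ over a finitely generated field $\kappa$, a prime $\ell$ invertible in $\kappa$, and integers $j$ and $k$, one can compute the Galois module $H^j_\et(Y_{\bar\kappa},\Z/\ell^k)$. In particular, one can compute a finite Galois extension of $\kappa$ over which the action is trivial.
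\end{fact}

\begin{lemma}\label{effcover}
The localisation, the cover $\tilde S_0$ and the integer $N'$ of \ref{cover} can be computed from the counting datum and $\ell^k$.
\end{lemma}

\begin{proof}
Let $f:Y\to S_i$ be one of the families in that proof, and let $\kappa$ be the function field of its base. We need a dense open set on which the $R^jf_*\F_\ell$ are lisse, and a finite Galois extension of $\kappa$ trivialising the $H^j_\et(Y_{\bar\kappa},\Z/\ell^{k'})$. Indeed, $S_0$ is normal, so we can then take for $\tilde S_0$ its normalisation in the compositum of the extensions found for the $\cX_J$, after localising to make this \'etale. The bound $b$ is provided by \ref{mofact}, applied at an auxiliary prime.

If $\ell$ is invertible in $\kappa$, we invert it on the base and use smooth proper base change and \ref{mofact}. So let $\ell=p$ be the characteristic.

Localise so that each $R^jf_*\cO$ is free, and compute the matrix $A$ of its $p$-linear Frobenius $\phi$. By the Artin--Schreier sequence, $R^jf_*\F_p$ is represented by the \'etale scheme $\{v=Av^{(p)}\}$. It is finite, so the sheaf is lisse, over a computable dense open set.

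Fix a finite affine cover of $Y_\kappa$. Let $\mathcal C_i$ be the \v Cech complex of the sheaf $\Witt_i\cO$ of Witt vectors of length $i$ on $Y_{\bar\kappa}$, and let $\mathcal D_i$ be the total complex of $1-\phi:\mathcal C_i\to\mathcal C_i$. By the Artin--Schreier--Witt sequence, $\mathcal D_i$ computes $H^*_\et(Y_{\bar\kappa},\Z/p^i)$, compatibly with the Galois action. We show by induction on $i$ that we can list cocycles representing each of these finitely many classes exactly once.

For $i=1$, this amounts to solving $v=Av^{(p)}$. Once such a list is known, the class of any given cocycle can be found by searching for a coboundary linking it to a member of the list. We can therefore compute the connecting maps of the exact sequence
$$0\to\mathcal D_{i-1}\xrightarrow{\ V\ }\mathcal D_i\to\mathcal D_1\to0.$$
For each class of $\mathcal D_1$ killed by the connecting map, we search for a cocycle lifting it. Adding to these lifts the images of representatives for the cokernel of the preceding connecting map, we get the list for $\mathcal D_i$.

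The list for $i=k'$ involves finitely many elements of $\bar\kappa$, and automorphisms over $\kappa$ fixing them act trivially on cohomology. This gives the required extension.
\end{proof}

\begin{lemma}\label{effdata}
The counting data can be recursively enumerated.
\end{lemma}

\begin{proof}
Apart from the identities in Chow groups, the conditions of \ref{datum} are decided by the classical algorithms. An identity between explicit cycles in a Chow group is witnessed by finitely many rational functions on subvarieties, for which we can search. So it suffices to compute cycles representing the classes involved.

The class $\xi$ is obtained by intersecting successively with $d$ principal divisors, where a component contained in the divisor contributes zero \cite[\S2.3]{fulton}.

The pull-backs $(\id\times h_J)^*Z_J$ and $\rho_J^*Z_J$ are along morphisms of smooth varieties, and the preimages have at most the expected dimension. For the first, this holds because the preimage is finite over $T_J$. For the second, let $J'\supseteq J$. The part of $Z_J$ lying over $X'_{J'}$ has dimension at most $d-|J'|$, so its preimage in the vector bundle $E^\circ_{J'}$ has dimension at most $d$. Both pull-backs are therefore given by Serre's Tor formula, which can be evaluated using free resolutions.
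\end{proof}

\subsection{Decision procedures}

\begin{theorem}\label{effmain}
The formulae $\theta_{n,r}$ and the integer $N$ of \ref{main} can be computed from $\theta$ and $n$. Hence, given a counting formula, one can compute a first-order formula and an integer $N$ such that the two are equivalent in $K_q$ for all $q\geq N$.
\end{theorem}

\begin{proof}
Enumerate the counting data by \ref{effdata}. For each of them and each prime power dividing $n$, compute the localisation, the cover and $N'$ by \ref{effcover}. For each component $\Gamma$, start a search for a point $(z,s,\varphi_qz)\in\Gamma(K_q)$ with $q\geq N'$, running all these searches in parallel. Whenever one succeeds, count the finitely many solutions of $g_s(x,x^q)=0$ and output the rule described in the proof of \ref{stdrule}.

The point in \ref{exists} belongs to every localisation. So the resulting recursively enumerable family of rules covers every standard system in every limit field.

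For quantifier-free $\theta$, the rules in the proof of \ref{main} are assembled from these rules and from formulae for the bijections. They are valid for \emph{every} choice of such formulae, since each rule asserts that the formulae do define the required maps. We can thus enumerate a family of rules covering every tuple in every limit field. Using \ref{frob}, we find the first $j$ for which ACFA proves \eqref{eq:cov}, and we compute the exceptional $q$.

For general $\theta$, we find $\eta$ and $B$ by a search, testing candidates and computing the exceptional $q$ by \ref{frob}. The rest of the proof of \ref{main} is explicit.
\end{proof}

\begin{corollary}\label{decidable}
The following sets are decidable:
\begin{enumerate}
\item the counting sentences true in all but finitely many $K_q$;
\item the counting sentences true in all $K_q$;
\item the counting sentences in the language of rings that are true in all finite fields, and those true in all but finitely many finite fields.
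\end{enumerate}
\end{corollary}

\begin{proof}
Replace the given sentence by a first-order one using \ref{effmain}. Then \ref{frob} settles (1), and it reduces (2) to testing the original sentence in finitely many explicit fields $K_q$.

In a fixed $K_q$, the operator $\sigma$ is a polynomial map. Every first-order formula then defines a constructible family over $\bar\F_p$, so its finite fibres have bounded size. A bound can be found by search, since the theory of $\bar\F_p$ is decidable. This lets us eliminate the counting quantifiers one at a time and decide the sentence.

For (3), restrict all quantifiers to the fixed field $\F_q$ of $K_q$.
\end{proof}

\end{document}
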